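# Exact front position and the complete local-to-nonlocal transition for fractional monostable equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu+A^su=f(u)$ on $\mathbb Z^d$ and $\mathbb R^d$, where $A$ is the nonnegative Laplacian and $f$ is any $C^1$ monostable reaction with $a=f'(0)>0$. We locate the accelerating front up to a factor $1+o(1)$, with no KPP, concavity or Dini hypothesis. The result is uniform as $s\uparrow1$. For KPP reactions and compactly supported data, the invaded region is at all large times asymptotic to the union of a Wulff shape and an explicit Euclidean ball. This determines the transition from linear to exponential propagation, left open by Coulon–Roquejoffre and by Hu. For the logistic reaction it occurs at $at=\tau+(d+2)\log\tau+O(1)$, where $\tau=-\log(1-s)$, and we find the limiting profile in this window. These results follow from one formula that holds for initial supports of arbitrary shape.

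## 1. Introduction

### 1.1 Setting

We treat two cases together.

* **Lattice:** $\mathbb X=\mathbb Z^d$, $A=\mathrm{Id}-P$ with $P$ nearest-neighbour averaging, $\nu=\frac1{2d}$, and $H(\xi)=\frac1d\sum_i(\cosh\xi_i-1)$. Integrals over $\mathbb X$ are sums.
* **Continuum:** $\mathbb X=\mathbb R^d$, $A=-\Delta$, $\nu=1$, and $H(\xi)=|\xi|^2$.

Let $u=u_s$ be the mild solution of
$$\partial_tu+A^su=f(u),\qquad u(0)=u_0,\qquad 0\le u_0\le1 .$$
On the lattice this is the classical solution. We write $u_1$ for the solution of the local equation, $s=1$. Our only standing assumption on the reaction is
$$f\in C^1([0,1]),\quad f(0)=f(1)=0,\quad f>0\text{ on }(0,1),\quad a:=f'(0)>0 .$$
Put $b=\sup f(v)/v\ge a$. The reaction is *KPP* if $b=a$, and *logistic* if $f(v)=av(1-v)$. Set
$$q=d+2s,\qquad \varepsilon=1-s,\qquad \tau=\log(1/\varepsilon),$$
$$\mathcal W_a=\{y\in\mathbb R^d:\ \xi\cdot y\le a+H(\xi)\text{ for all }\xi\},$$
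and define $\mathcal W_b$ in the same way. These Wulff shapes are compact, convex, symmetric neighbourhoods of $0$. In the continuum, $\mathcal W_a$ is the ball of radius $2\sqrt a$.

We call $u_0$ *localized* if it has compact support and $\int u_0>0$. For $0<\theta<1$, let $R_\theta(t)=\sup\{|x|:u(t,x)\ge\theta\}$.

### 1.2 Best previous results

**Fixed $s$ on the lattice.** For localized data, Hu [H1, Theorems 2.3 and 2.4] proved $\log R_\theta(t)=at/q+o(t)$ for KPP reactions. The error is $O(1)$ for the logistic reaction.

**Fixed $s$ in the continuum.** The rate $a/q$ is due to Cabré and Roquejoffre [CR], and bounds up to constant factors in every dimension to Cabré, Coulon and Roquejoffre [CCR]. For smooth KPP reactions with $f'(v)<f(v)/v$, Roquejoffre and Tarfulea [RT] proved that $R_\theta(t)e^{-at/q}$ converges, at an exponential rate.

For convolution equations on $\mathbb R$ with $0\le av-f(v)\le Cv^{1+\sigma}$, Hu [H2] proved constant-factor bounds. That paper also identifies $\int_0^\infty e^{-at}\|u(t)\|_1dt$ as the tail coefficient when first $|x|\to\infty$ and then $t\to\infty$.

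For step data on $\mathbb R$ and reactions generated by an offspring law with finite $L\log L$ moment, exact asymptotics are contained in the extreme-value theory of branching processes: see Ren, Song and Zhang [RSZ], following Durrett [D]. Without the KPP inequality, comparison with KPP equations gives unequal upper and lower exponential rates (see the introduction of [ZZ]).

**The limit $s\uparrow1$.** For the logistic reaction, Coulon and Roquejoffre [CoR] on $\mathbb R^d$, and Hu [H1, Theorems 2.8 and 2.9] on $\mathbb Z^d$, proved linear propagation for $at<\tau$ and exponential propagation for $t\ge C\tau$. Both explicitly leave the intermediate range open (see [CoR, Section 1] and [H1, Remark 13.2]).

**General supports.** Spreading from unbounded initial sets has been studied for local diffusion [HR] and for thin-tailed kernels [GLL].

### 1.3 Results

Let $Y_t(v)$, $t\in\mathbb R$, be the flow of $\dot v=f(v)$. Put
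$$G(v)=\int_v^{1/2}\frac{dr}{f(r)},\qquad 
\kappa_s=\frac{s(4\nu)^s\,\Gamma(\frac d2+s)}{\pi^{d/2}\,\Gamma(1-s)},\qquad 
\kappa_*=\lim_{s\uparrow1}\frac{\kappa_s}{\varepsilon}=\frac{4\nu\,\Gamma(\frac d2+1)}{\pi^{d/2}} .$$
For localized data, define
$$\Lambda_s=\int_0^\infty e^{-ar}\|u_s(r)\|_1\,dr,\qquad 
\mathcal R_{s,\theta}(t)=\Big(\frac{\kappa_s\Lambda_s}{Y_{-t}(\theta)}\Big)^{1/q}.$$
We shall see that $0<\Lambda_s<\infty$ for $0<s\le1$, and that $\Lambda_s\to\Lambda_1$ as $s\uparrow1$.

**Theorem 1 (exact front).** *Fix $s\in(0,1)$ and a localized $u_0$. As $t\to\infty$,*
$$\sup_{x\in\mathbb X}\left|\frac{u(t,x)}{Y_t\big(\min\{1,\kappa_s\Lambda_s|x|^{-q}\}\big)}-1\right|\to0,\qquad\text{and}\qquad \frac{R_\theta(t)}{\mathcal R_{s,\theta}(t)}\to1\quad(0<\theta<1).$$

Separation of variables gives
$$\frac1{Y_{-t}(\theta)}=\frac{e^{at}}\theta\exp\Big(-\int_{Y_{-t}(\theta)}^\theta\Big(\frac a{f(v)}-\frac1v\Big)dv\Big).$$
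Theorem 1 therefore has the following consequences.

* The logarithmic rate is $f'(0)/(d+2s)$ even when $f$ is not KPP.
* For KPP reactions, $R_\theta(t)e^{-at/q}$ has a positive limit if
$$\int_0^1\frac{av-f(v)}{v^2}\,dv<\infty,\tag{D}$$
and it tends to $0$ otherwise. So within the KPP class, the $O(1)$ law of [H1] holds exactly when (D) does.
* For the logistic reaction, the limit is $(\kappa_s\Lambda_s(1-\theta)/\theta)^{1/q}$.
* If $f(v)=av(1+p/\log(1/v))$ near $0$, with any $p\in\mathbb R$, then $R_\theta(t)\sim C\,t^{p/q}e^{at/q}$.

From now on fix $s_*\in(0,1)$. Define the *transition time*
$$T_s=G\big(\kappa_*\Lambda_1\,\varepsilon\,(a/\tau)^{d+2}\big)\qquad(s\text{ near }1).$$

**Theorem 2 (complete transition).** *Fix a localized $u_0$ and $\theta,\delta\in(0,1)$.*

*(a) There is $t_0$ such that for all $s\in[s_*,1)$ and all $t\ge t_0$, with $\mathcal R=\mathcal R_{s,\theta}(t)$,*
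$$\mathbb X\cap(1-\delta)\big(t\mathcal W_a\cup B(0,\mathcal R)\big)\ \subset\ \{u_s(t)\ge\theta\}\ \subset\ (1+\delta)\big(t\mathcal W_b\cup B(0,\mathcal R)\big).$$

*(b) Let $s\uparrow1$, $t\to\infty$ and $t-T_s\to\sigma\in[-\infty,\infty]$. Then*
$$\frac{\mathcal R_{s,\theta}(t)}t\to\exp\frac{a(\sigma+G(\theta))}{d+2}.$$
*If also $x/t\to y$, then*
$$u_s(t,x)\to\begin{cases}1,&y\in\operatorname{int}\mathcal W_a,\\[2pt] Y_{\sigma-\frac{d+2}a\log|y|}(1/2),&y\notin\mathcal W_b.\end{cases}$$

*(c) Let $\mathbb X=\mathbb Z^d$, and suppose that $f'\le a$ and (D) holds. As $s\uparrow1$, we have $\|u_s(t)-u_1(t)\|_\infty\to0$ if and only if $t-T_s\to-\infty$. If $t-T_s\to+\infty$, this norm tends to $1$.*

For every KPP reaction, the two shapes in (a) coincide. For every admissible $f$, (a) and (b) show that, as $s\uparrow1$ and $t\to\infty$, we have $R_\theta(t)/t\to\infty$ exactly when $t-T_s\to+\infty$.

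In the logistic case,
$$aT_s=\tau+(d+2)\log(\tau/a)-\log(\kappa_*\Lambda_1)+o(1).$$
The limit in (b) is then $1$ inside the Wulff shape and $(1+e^{-a\sigma}|y|^{d+2})^{-1}$ outside it. So a sharp anisotropic front and a smooth isotropic one coexist during a time window of order one.

For a unit vector $\mathbf e$, let $c_a(\mathbf e)=\max_{y\in\mathcal W_a}y\cdot\mathbf e$, and define $c_b(\mathbf e)$ likewise.

**Theorem 3 (half-spaces).** *Suppose that $u_0(x)=0$ for large $x\cdot\mathbf e$, and that $u_0(x)\to m\in(0,1]$ uniformly as $x\cdot\mathbf e\to-\infty$. Fix $\theta,\delta\in(0,1)$ and put*
$$\Lambda'=\int_0^\infty e^{-ar}Y_r(m)\,dr,\qquad \kappa_s'=\frac{(4\nu)^s\,\Gamma(s+\frac12)}{2\sqrt\pi\,\Gamma(1-s)},\qquad \mathcal R'=\Big(\frac{\kappa'_s\Lambda'}{Y_{-t}(\theta)}\Big)^{1/(2s)} .$$
*There is $t_0$ such that for all $s\in[s_*,1)$ and $t\ge t_0$,*
$$u_s(t,x)\ge\theta\quad\text{if }x\cdot\mathbf e\le(1-\delta)\max\{c_a(\mathbf e)t,\mathcal R'\},$$
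$$u_s(t,x)<\theta\quad\text{if }x\cdot\mathbf e\ge(1+\delta)\max\{c_b(\mathbf e)t,\mathcal R'\}.$$
*If $s\uparrow1$, $t\to\infty$ and $t-G(\nu\Lambda'\varepsilon a^2/\tau^2)\to\sigma\in[-\infty,\infty]$, then $\mathcal R'/t\to e^{a(\sigma+G(\theta))/2}$.*

Here all constants are explicit; for example, $\Lambda'=1/a$ when $m=1$.

We now state the general result behind Theorems 1–3. Let $U=\{u_0>0\}$ and $\rho(x)=\operatorname{dist}(x,U)$. Call $u_0$ *$\mu$-thick* if $U\ne\emptyset$ and
$$\int_{B(p,1/\mu)}u_0\ge\mu\qquad\text{for all }p\in U .$$
The data in Theorems 1–3 are thick. So is the indicator of every nonempty subset of $\mathbb Z^d$.

Let $K$ be the jump kernel of $-A^s$, and set
$$V(x)=\int_0^\infty e^{-ar}\int_{|y-x|>\rho(x)/2}K(x-y)\,u(r,y)\,dy\,dr,\qquad w(x)=\varepsilon\int\frac{u_0(y)\,dy}{(1+|x-y|)^{q}} .$$
Thus $V(x)$ is the discounted inflow into $x$ by long jumps.

**Theorem 4 (arbitrary supports).** *Fix $\mu,\delta\in(0,1)$. Consider any sequence of quadruples $(s,u_0,t,x)$ with $s\in[s_*,1)$, $u_0$ $\mu$-thick, $x\in\mathbb X$ and $t\to\infty$.*

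*(i) If $x\in U+(1-\delta)t\mathcal W_a$, then $u(t,x)\to1$.*

*(ii) If $\rho(x)\to\infty$, then $V(x)\asymp w(x)\to0$ and $u(t,x)\ge Y_t(V(x))-o(1)$.*

*(iii) If $x\notin U+(1+\delta)t\mathcal W_b$, then $u(t,x)=Y_t(V(x))+o(1)$.*

*(iv) If $\rho(x)/\tau\to\infty$, then $u(t,x)=(1+o(1))\,Y_t(V(x))$.*

In particular, for fixed $s$, a distant point $x$ is invaded at time $G(w(x))+O(1)$, whatever the geometry of $U$.

### 1.4 What is new, and credit for ideas

To my knowledge, the following are new on both $\mathbb Z^d$ and $\mathbb R^d$:

* the description uniform in $(s,t)$, including the transition time and profile;
* the exact front for all $C^1$ monostable reactions with $f'(0)>0$, including the criterion (D);
* the formula for arbitrary supports.

On the lattice, Theorem 1 is new even for the logistic reaction. For fixed $s$ in the continuum, Theorems 1 and 3 overlap with [RT] and [RSZ] for the reactions treated there.

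We do not give convergence rates or treat initial data with algebraic tails. For non-KPP reactions, the ballistic part of the shape is only located between $\mathcal W_a$ and $\mathcal W_b$.

The proof uses several known ideas: the one-big-jump principle [D], reduction to the reaction ODE [RT, BGHP], time-stepping with truncated power-law profiles [CR], and splitting the walk into short and long jumps [H1]. Replacing $e^{-at}$ by $Y_{-t}(\theta)$ is analogous to the Seneta–Heyde norming of branching processes.

The two main new steps are an upper bound with growth rate arbitrarily close to $a$, which needs no KPP inequality (Proposition 6), and a local comparison with a forced ODE that stays accurate at distances of order $t$ (Section 5).

## 2. Preliminaries

Constants $c,C$ may depend on $d,f,s_*,\mu$, and on any subscripts, but not on $s$. Limits are taken along arbitrary sequences, so we may pass to subsequences freely.

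Write $k(z)=\varepsilon(1+|z|)^{-q}$, so that $w=k*u_0$. Thickness and $u_0\le1$ give
$$c\,\varepsilon(1+\rho)^{-q}\le w\le C\varepsilon(1+\rho)^{-2s}.\tag{1}$$
Let $L=\max|f'|$, and extend $f$ by zero outside $[0,1]$.

### The flow

For $0<v<1$ we have $G(Y_t(v))=G(v)-t$ and $0\le\partial_t\log Y_t(v)\le L$. Since $f(v)/v\to a$ as $v\to0$,
$$aG(v)\sim\log(1/v),\qquad a\big(G(v)-G(v')\big)=\log(v'/v)+o(1)\qquad(v\to0,\ v'\asymp v).\tag{2}$$
For $0<\eta<a$, choose $c_\eta\in(0,1)$ with $|f(v)/v-a|\le\eta$ on $(0,c_\eta]$. Then
$$c_\eta\min\{1,ve^{(a-\eta)t}\}\le Y_t(v)\le c_\eta^{-1}\,ve^{(a+\eta)t}\qquad(t\ge0,\ 0\le v\le1).\tag{3}$$

### The kernel

The kernel $K$ is invariant under coordinate reflections. Uniformly in $s\in[s_*,1)$,
$$K\asymp k\ \text{ on }\{|z|>1\},\qquad \frac{K(z)}{\kappa_s|z|^{-q}}\to1\ \text{ as }|z|\to\infty,\qquad \int\min\{1,|z|^2\}K\le C.\tag{4}$$
Moreover,
$$H_s(\xi):=\int_{0<|z|\le1}(\cosh(\xi\cdot z)-1)K(z)\,dz\to H(\xi)\qquad(s\uparrow1).\tag{5}$$

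In the continuum, $K=\kappa_s|z|^{-q}$, and these are direct computations.

On the lattice, $K(z)=\frac s{\Gamma(1-s)}\int_0^\infty h_r(z)r^{-1-s}dr$, where $h_r$ is the kernel of $e^{-rA}$. The binomial series gives $\|A^s-A\|_{\ell^\infty\to\ell^\infty}\le2\varepsilon$ [H1, Lemma 10.1]. This implies (5) and the last part of (4).

For the rest of (4), let $n=|z|_1\ge2$. By [H1, proof of Proposition 3.2],
$$h_r(z)\le(er/n)^n\quad(r\le n/3),\qquad h_r(z)\le Cr^{-d/2}e^{-c|z|^2/r}\quad(r\ge n/3).$$
So for each such $z$, the integral $\int_0^\infty h_r(z)r^{-1-s}dr$ is a positive continuous function of $s\in[s_*,1]$. Its part over $r\le n/3$ is exponentially small in $n$. In the remaining part, substitute $r=|z|^2r'$. The local limit theorem and dominated convergence give, uniformly in $s$,
$$|z|^q\int_0^\infty h_r(z)\frac{dr}{r^{1+s}}\to\int_0^\infty\frac{e^{-1/(4\nu r')}}{(4\pi\nu r')^{d/2}}\frac{dr'}{r'^{\,1+s}}=\frac{(4\nu)^s\,\Gamma(\frac d2+s)}{\pi^{d/2}} .$$
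Since $s/\Gamma(1-s)\asymp\varepsilon$, this proves (4).

### Short and long jumps

Let $X$ be the Lévy process with generator $-A^s$, started at $0$. For $\ell\ge1$, let $X^\ell$ be $X$ with its jumps longer than $\ell$ removed. Denote its generator by $\mathcal L_\ell$ and its semigroup by $S^\ell_t$. Put
$$J_\ell=K\mathbf 1_{|z|>\ell},\qquad j_\ell=\int J_\ell\le C\varepsilon\ell^{-2s}.$$
Then, in the mild sense,
$$\partial_tu=\mathcal L_\ell u+f(u)-j_\ell u+J_\ell*u.\tag{6}$$

Let $0<\vartheta\le1$. By (4), $\int_{|z|\le\ell}(\cosh(\vartheta z_i/\ell)-1)K\le C\vartheta^2$. Doob's inequality in each coordinate therefore gives
$$\mathbb P\Big(\sup_{r\le t}|X^\ell_r|\ge h\Big)\le2d\exp\Big(C\vartheta^2t-\frac{\vartheta h}{\ell\sqrt d}\Big).\tag{7}$$
Together with the bound on $j_\ell$, this shows that the variables $X_r$, for $r\le T$ and $s\in[s_*,1)$, form a tight family.

We use the Feynman–Kac formula in the following form. Let $D$ be a bounded mild solution of $\partial_tD=\mathcal L_\ell D+gD+F$, with $g$ and $F$ bounded. Put $Z_r=x+X^\ell_r$ and $\mathcal E_r=\exp\int_0^rg(t-r',Z_{r'})\,dr'$. For every stopping time $\zeta\le t$,
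$$D(t,x)=\mathbb E\Big[\mathcal E_\zeta D(t-\zeta,Z_\zeta)+\int_0^\zeta\mathcal E_rF(t-r,Z_r)\,dr\Big].\tag{8}$$
The same formula holds for $X$. Taking $g$ to be a difference quotient of $f$ gives the comparison principle.

### The local equation

By Fourier inversion and Scheffé's lemma, the kernel of $e^{-rA^s}$ is continuous in $L^1$ as a function of $(s,r)\in[s_*,1]\times(0,\infty)$. Duhamel's formula and Gronwall's inequality then give
$$\|u_s(r)-u_1(r)\|_\infty\to0\qquad(s\uparrow1),\tag{9}$$
uniformly in the common datum and locally uniformly in $r>0$.

We also use the classical spreading theorem ([AW] on $\mathbb R^d$; [W] and [H1, Proposition 10.3] on $\mathbb Z^d$).

**(S)** *For $s=1$, the logistic reaction, a localized datum and $\delta\in(0,1)$, the solution tends to $1$ uniformly on $(1-\delta)t\mathcal W_a$ as $t\to\infty$.*

## 3. Two upper bounds

For $0<\lambda\le1$ and $M\ge1$, set
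$$\psi_M(z)=\min\big\{1,\ M\big(k(\lambda z)+e^{-\lambda|z|}\big)\big\}.$$
The function $\log\psi_M$ is $q\lambda$-Lipschitz. Put $k_\ell=k\mathbf 1_{|z|\ge\ell}$ for $\ell\ge0$, and let $\alpha=\max\{\frac12,\frac d{d+2s_*}\}<1$.

**Lemma 5.** *We have $\|\psi_M\|_1\le C_\lambda M^\alpha$ and, with $C$ independent of $\lambda$,*
$$k_\ell*\psi_M(z)\le\big(C_\lambda M^\alpha+C\varepsilon(1+\ell)^{-2s}M\big)\,k(\lambda z).$$

*Proof.* The first bound follows by integrating
$$\psi_M(z)\le\min\{1,C_\lambda M(1+|z|)^{-d-2s_*}\}.\tag{10}$$
In $\int k_\ell(z-y)\psi_M(y)\,dy$, the region $|y|\le|z|/2$ contributes at most $2^qk(z)\|\psi_M\|_1$. For $|y|>|z|/2$, the inequality $\min\{1,x_1+x_2\}\le x_1+\sqrt{x_2}$ gives
$$\psi_M(y)\le2^qMk(\lambda z)+M^{1/2}e^{-\lambda|z|/4}.$$
Multiply this by $\int k_\ell\le C\varepsilon(1+\ell)^{-2s}$. To finish, use $\varepsilon e^{-\lambda|z|/4}\le C_\lambda k(z)$ and $k(z)\le k(\lambda z)$. ∎

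**Proposition 6.** *For each $\eta\in(0,a)$ there are $\lambda$, $M_0$ and $C_\eta$ such that, for all $s\in[s_*,1)$, all $\mu$-thick $u_0$ and all $t\ge0$,*
$$u(t)\le C_\eta\,\psi_{M(t)}*u_0,\qquad M(t)=M_0e^{(a+\eta)t}.$$

*Proof.* **Choice of parameters.** By (3) with $\eta/2$, there is $T>0$ such that
$$Y_T(v)+v\le e^{(a+\eta)T}v\qquad(0\le v\le1).$$
Let $C_T=2e^{2(L+1)T}$, and choose $\sigma\in(0,1)$ with $\sigma e^{LT}(1+2TC_T)\le1$.

Now choose $\ell$ large, then $\lambda$ small, then $M_0$ large, so that for all $s$, all $M\ge M_0$ and all $r\le T$,
$$J_\ell*\psi_M\le\sigma\psi_M,\qquad \mathbb E\,e^{q\lambda|X_r^\ell|}\le1+\sigma,\qquad e^{q\lambda/\mu}\le2 .$$
Where $\psi_M=1$, the first inequality only requires $j_\ell\le\sigma$. Elsewhere $\psi_M(z)\ge Mk(\lambda z)$, and it follows from Lemma 5. The second inequality follows from (7).

Put $\varphi_M=\frac2\mu\,\psi_M*u_0$. Then
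$$\varphi_M(x+z)\le e^{q\lambda|z|}\varphi_M(x),\qquad S_r^\ell\varphi_M\le2\varphi_M\ \ (r\le T),\qquad J_\ell*\varphi_M\le\sigma\varphi_M .$$
By thickness and $e^{q\lambda/\mu}\le2$,
$$\psi_M(x-p)=1\text{ for some }p\in U\quad\Longrightarrow\quad\varphi_M(x)\ge1.\tag{11}$$
In particular, $u_0\le\varphi_{M_0}$.

**One time step.** Suppose that $u(t_1)\le\varphi_M$ with $M\ge M_0$. By (6),
$$u(t_1+r)\le S_r^\ell\varphi_M+\int_0^rS^\ell_{r-r'}(Lu+J_\ell*u)(t_1+r')\,dr'.$$
Iterate this inequality. The $n$th term is at most $2\varphi_M(2(L+1)r)^n/n!$, and the remainder tends to zero because $u$ is bounded. Hence
$$u(t_1+r)\le C_T\varphi_M\qquad(0\le r\le T).\tag{12}$$

Fix $x$ with $v:=\varphi_M(x)\le1$. Apply (8) to $D(r)=u(t_1+r)-Y_r(v)$, with $\zeta=t=T$. Here
$$|g|\le L,\qquad F\le J_\ell*u\le\sigma C_T\varphi_M,\qquad D(0,x+z)\le(e^{q\lambda|z|}-1)v .$$
Therefore $D(T,x)\le e^{LT}(\sigma+2T\sigma C_T)v\le v$. With $M'=e^{(a+\eta)T}M$, this gives
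$$u(t_1+T,x)\le(M'/M)\,\varphi_M(x).$$
The same inequality is trivial when $\varphi_M(x)>1$.

If $\psi_{M'}(x-p)<1$ for all $p\in U$, the right side equals $\varphi_{M'}(x)$. Otherwise $\varphi_{M'}(x)\ge1$ by (11). In both cases $u(t_1+T,x)\le\varphi_{M'}(x)$. Induction and (12) complete the proof. ∎

Combining Proposition 6 with Lemma 5 gives, for all $r,\ell\ge0$,
$$k_\ell*u(r)\le C_\eta\Big(e^{\alpha(a+\eta)r}+\varepsilon(1+\ell)^{-2s}e^{(a+\eta)r}\Big)\,w.\tag{13}$$

The second bound is effective just outside the Wulff shape.

**Lemma 7.** *Given $\delta>0$, there are $c_\delta>0$ and $s_\delta<1$ with the following property. If $s\ge s_\delta$, $0<\eta<a$, $0\le r\le t$ and $y\notin U+(1+\delta)t\mathcal W_b$, then*
$$u(r,y)\le C_\eta\,\varepsilon\, e^{(a+2\eta)r}+C_\delta\,e^{(b+\eta)r-(b+c_\delta)t}.$$

*Proof.* Let $v_\eta=\eta c_\eta/(b+\eta)$. For $0\le v\le v_\eta$ and $0\le z\le1$,
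$$f(z)\le(a+\eta)v+(b+\eta)(z-v)_+ .$$
For $z\le c_\eta$ this follows from $f(z)\le(a+\eta)z$. For $z>c_\eta$ it follows from $f(z)\le bz\le(b+\eta)(z-v)$.

Take $v(r)=(j_1/\eta)e^{(a+2\eta)r}$, so that $v'\ge(a+\eta)v+j_1$. While $v(r)\le v_\eta$, equation (6) with $\ell=1$ gives
$$(u-v)_+(r)\le S^1_ru_0+(b+\eta)\int_0^rS^1_{r-r'}(u-v)_+(r')\,dr'.$$
Iterating gives $u(r)\le v(r)+e^{(b+\eta)r}S^1_ru_0$. When $v(r)>v_\eta$ we simply use $u\le1$. So for all $r$,
$$u(r,y)\le v(r)/v_\eta+e^{(b+\eta)r}\,\mathbb P\big(X^1_r\notin(1+\delta)t\mathcal W_b\big).$$

By compactness, there are finitely many vectors $\xi_i$ and a constant $c_\delta>0$ such that every boundary point $z$ of $(1+\delta)\mathcal W_b$ satisfies
$$\xi_i\cdot z\ge b+H(\xi_i)+2c_\delta\qquad\text{for some }i.$$
By scaling, so does every exterior point. By (5), $0\le H_s(\xi_i)\le H(\xi_i)+c_\delta$ for $s$ near $1$. Since $\mathbb Ee^{\xi\cdot X_r^1}=e^{rH_s(\xi)}$, Markov's inequality bounds the probability by $C_\delta e^{-(b+c_\delta)t}$. ∎

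## 4. Persistence and the inner estimate

**Lemma 8.** *There is $c_0>0$ with the following property. Suppose that, along a sequence, $u(t_1,\cdot)\ge\sigma\in(0,1]$ on $B(x,R)$, where $R\to\infty$ and $c_0(t-t_1)+\log\sigma\to\infty$. Then $u(t,x)\to1$.*

*Proof.* Let $m_0=\inf_{0<v\le1/2}f(v)/v>0$, and define $T$ by $e^{m_0T}=2^{d+2}$. Let $Q$ be the cube with centre $x$ and half-side $R/\sqrt d$.

By tightness, eventually $\mathbb P(|X_r|_\infty\le R/\sqrt d)\ge\frac12$ for all $r\le2T$. By symmetry under coordinate reflections, $e^{-rA^s}\mathbf 1_Q\ge2^{-d-1}$ on $Q$.

The function $\min\{\frac12,\sigma e^{m_0r}\}\,e^{-rA^s}\mathbf 1_Q$ is a subsolution. Hence $u(t_1+r)\ge\min\{2^{-d-2},2\sigma\}$ on $Q$ for $T\le r\le2T$. Iterating,
$$u(t_1+r)\ge\min\{2^{-d-2},\,2^{\lfloor r/T\rfloor}\sigma\}\quad\text{on }Q\qquad(r\ge T).$$

Take $c_0=(\log2)/T$. For each fixed $T'$, eventually $u(t-T')\ge2^{-d-2}$ on $Q$. Then (8) gives
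$$u(t,x)\ge Y_{T'}(2^{-d-2})-e^{LT'}\,\mathbb P(x+X_{T'}\notin Q).$$
Pass to the limit along the sequence, and then let $T'\to\infty$. ∎

**Proof of Theorem 4(i).** We may assume that $s$ converges.

*Suppose that the limit is less than $1$.* In $J_1*J_1(z)=\int J_1(y)J_1(z-y)\,dy$, keep only the $y$ with $1<|y|\le2$ and $y\cdot z\le0$. This gives $J_1*J_1\ge c\,\varepsilon k$. Keeping only the paths with exactly two jumps longer than $1$, we get
$$u(1)\ge e^{-A^s}u_0\ge c\,S_1^1(J_1*J_1*u_0)\ge c\,\varepsilon w .$$
Here $\rho(x)\le Ct$ and $\varepsilon$ is bounded below. By (1), $u(1)\ge c\,t^{-q}$ on $B(x,t)$, so Lemma 8 applies.

*Suppose that $s\to1$.* Let $a'=(1-\delta/4)a$, and choose $v_0>0$ with $f(v)\ge a'v$ on $[0,v_0]$. Then $v_0$ times a solution of the logistic equation with rate $a'$ is a subsolution. Since $H\ge0$, we have $\mathcal W_{a'}\supset(1-\delta/4)\mathcal W_a$.

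By thickness, positivity of the kernel of $e^{-A}$, and (9), there is a fixed $\sigma\in(0,v_0/4]$ such that eventually $u(1)\ge\sigma$ on $B(p,1)$ for all $p\in U$.

By (S) and (9), there is a fixed $T$ with the following two properties:

* $B(0,1+2\sqrt d)\subset\frac\delta8T\mathcal W_a$;
* for $s$ near $1$ and $r\in[T,2T]$, the solution with datum $\sigma\mathbf 1_{B(0,1)}$ is at least $\sigma$ on $(1-\frac\delta2)r\mathcal W_a$ at time $r$.

Let $t_1=t-\sqrt t$, and write $t_1-1=nr$ with $n\in\mathbb N$ and $r\in[T,2T]$. For large $t$, every $x'\in B(x,\sqrt t)$ has the form $p+nz$ with $p\in U$ and $z\in(1-\frac{5\delta}8)r\mathcal W_a$.

Choose $x_i\in\mathbb X$ within distance $\sqrt d$ of $p+iz$, with $x_0=p$ and $x_n=x'$. Then
$$B(x_{i+1},1)\subset x_i+(1-\tfrac\delta2)r\mathcal W_a .$$
By induction, $u(1+ir)\ge\sigma$ on $B(x_i,1)$. Thus $u(t_1)\ge\sigma$ on $B(x,\sqrt t)$, and Lemma 8 applies. ∎

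## 5. Reduction to a forced ODE

The next lemma says that a source growing more slowly than $e^{ar}$ acts like an initial value equal to its discounted integral.

**Lemma 9.** *Fix $\gamma\in(0,a)$. Along a sequence, let $w\to0$, let $j\ge0$ satisfy $j\log(1/w)\to0$, and suppose that*
$$0\le I(r)\le Cwe^{(a-\gamma)r},\qquad v:=\int_0^\infty e^{-ar}I(r)\,dr\ge cw .$$
*Let $\omega'=f(\omega)-j\omega+I$ with $\omega(0)=0$. If $t\to\infty$ and $t\le G(v)+O(1)$, then eventually $\omega<1$ on $[0,t]$, and*
$$\omega(t)=Y_{t+o(1)}(v),\qquad \omega(r)\le C_\eta we^{(a+\eta)r}\quad(0\le r\le t,\ \eta>0).$$

*Proof.* Fix a large $T$. By Gronwall's inequality, $\omega=O(w)$ on $[0,T]$. So on this interval $f(\omega)-j\omega=a\omega+o(w)$, and
$$\omega(T)=e^{aT}\int_0^Te^{-ar}I(r)\,dr+o(w)=e^{aT}v\,\big(1+O(e^{-\gamma T})+o(1)\big).$$
Let $h(r)=G(\omega(r))-G(v)+r$, so that $\omega(r)=Y_{r-h(r)}(v)$. By (2), $|h(T)|\le Ce^{-\gamma T}+o(1)$.

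Consider $r\in[T,t]$, for as long as $|h|\le1$. Then $\omega(r)\le Y_{t+1}(v)$ is bounded away from $1$, so $f(\omega)\ge c\,\omega$. Also $ve^{(a-\gamma/2)t}\to0$ by (2), so (3) gives $\omega(r)\ge c\,we^{(a-\gamma/2)r}$. Hence
$$|h'|=\frac{|j\omega-I|}{f(\omega)}\le Cj+Ce^{-\gamma r/2},$$
with $C$ independent of $T$.

Since $jt\to0$, we get $|h(r)|\le Ce^{-\gamma T/2}+o(1)$. For large $T$ this is eventually less than $1$, so the bound holds on all of $[T,t]$. The upper bounds on $\omega$ follow from $\omega(r)\le Y_{r+1}(v)$ on $[T,t]$ and (3). Letting $T\to\infty$ gives $h(t)\to0$. ∎

### Proof of Theorem 4(ii)–(iv)

Each of the three hypotheses implies $\rho:=\rho(x)\to\infty$. Write $w=w(x)$, $V=V(x)$ and $N=\log(1/w)$. By (1),
$$\tau+2s_*\log\rho-C\le N\le\tau+(d+2)\log\rho+C.\tag{14}$$
In particular, $N\to\infty$. Also $w(x')\asymp w$ for $x'\in B(x,\rho/2)$.

**Step 1: the inflow.** Choose
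$$\ell=\max\{1,\sqrt{\rho/N}\}=o(\rho).$$
By (14), with $c_1=s_*/(d+3)$, eventually
$$\varepsilon\ell^{-2s}\le e^{-\tau}(N/\rho)^{s_*}\le e^{-c_1N}.$$
In particular, $j_\ell N\to0$.

Let $I(r,\cdot)=J_\ell*u(r)$. We claim that, for a fixed $\gamma\in(0,a/2]$,
$$I(r,x')\le Cwe^{(a-\gamma)r}\qquad(r\ge0,\ x'\in B(x,\rho/2)).\tag{15}$$
For $r\le2N/a$ we have $\varepsilon\ell^{-2s}\le e^{-c_1ar/2}$. So (15) follows from (13), with $\eta$ chosen so that $\alpha(a+\eta)<a$ and $\eta<c_1a/2$. For $r\ge2N/a$, simply use $I\le j_\ell\le C\le Cwe^{ar/2}$.

Let $I_0(r)=(J_{\rho/2}*u(r))(x)$, so that $V=\int_0^\infty e^{-ar}I_0(r)\,dr$. Since $I_0(r)\le I(r,x)$, (15) gives $V\le Cw$.

For $r\le1$, eventually $\mathbb P(|X_r|\le\rho/4)\ge\frac12$. Using $u(r)\ge e^{-rA^s}u_0$ and (4),
$$I_0(r)\ge\int u_0(p)\,\mathbb E\,J_{\rho/2}(x-p+X_r)\,dp\ge cw .$$
Thus $V\asymp w$, and $aG(V)\sim N$.

**Step 2: reductions.** It is enough to prove (ii)–(iv) under the additional assumption
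$$t\le G(V)+O(1).\tag{16}$$
Indeed, suppose this has been done, and let $t-G(V)\to+\infty$. Put $t_1=G(V)$. Uniformly for $x'\in B(x,\rho/2)$ we have $V(x')\asymp V$, so $t_1=G(V(x'))+O(1)$. By (ii), $u(t_1)\ge c>0$ on this ball. Lemma 8 gives $u(t,x)\to1$. Also $Y_t(V)\to1$, so (ii)–(iv) hold.

Assume (16), and pass to a subsequence on which either $\rho/N\to\infty$ or $\rho=O(N)$. By (14), the hypothesis of (iv) forces the first alternative.

Suppose that $\rho=O(N)$. Then (14) gives $N\sim\tau$, so $s\to1$. Also $\ell=O(1)$. We may assume that $at/N\to\chi\in[0,1]$. Two subcases are immediate.

* If $\chi<1$, then $Y_t(V)\to0$, so (ii) is trivial. Part (iii) follows from Lemma 7 with $r=t$ and $\eta$ small.
* If $\chi=1$ and $\rho=o(N)$, then (ii) follows from (i), and the hypothesis of (iii) cannot hold.

Two cases remain:

* **Case I:** $\rho/N\to\infty$.
* **Case II:** $\rho\asymp N$, $\ at\sim N\sim\tau$, and $\ell=O(1)$.

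**Step 3: freezing the inflow.** Fix $\beta\in(0,1/8)$, and let $B=B(x,\beta\rho)$. Put
$$I^+(r)=\sup_BI(r,\cdot),\qquad I^-(r)=\inf_BI(r,\cdot).$$
Fix $r$. For $x'\in B$, split $I(r,x')=\int J_\ell(x'-y)u(r,y)\,dy$ into two parts.

Where $|y-x|>\rho/2$, (4) gives $J_\ell(x'-y)=e^{O(\beta)+o(1)}K(x-y)$.

By Proposition 6, the region $|y-x|\le\rho/2$ contributes at most
$$C_r\,j_\ell\Big(w+\int e^{-\lambda|x-p|/2}u_0(p)\,dp\Big).$$
This is $o(w)$, because $j_\ell\to0$, $j_\ell\le C\varepsilon$, and $\varepsilon e^{-\lambda|z|/2}=o(k(z))$ as $|z|\to\infty$.

So $I^\pm(r)=e^{O(\beta)+o(1)}I_0(r)+o(w)$. By (15) and dominated convergence,
$$\int_0^\infty e^{-ar}I^\pm(r)\,dr=e^{O(\beta)+o(1)}\,V .$$
Let $\omega^\pm$ solve $\omega'=f(\omega)-j_\ell\omega+I^\pm$ with $\omega(0)=0$. Lemma 9, (2) and $|\partial_t\log Y_t|\le L$ give
$$\omega^\pm(t)=e^{O(\beta)+o(1)}\,Y_t(V).\tag{17}$$

**Step 4: comparison with the ODEs.** Let $\underline u$ solve
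$$\partial_t\underline u=\mathcal L_\ell\underline u+f(\underline u)-j_\ell\underline u+I^-\mathbf 1_B,\qquad\underline u(0)=0 .$$
By comparison, $0\le\underline u\le\min\{u,\omega^-\}$. Put $D^+=u-\omega^+$ and $D^-=\omega^--\underline u$. Then
$$\omega^-(t)-D^-(t,x)\le u(t,x)=\omega^+(t)+D^+(t,x).\tag{18}$$

Each $D^\pm$ solves $\partial_tD=\mathcal L_\ell D+gD+F$, where $g+j_\ell$ is a difference quotient of $f$. On $B$ we have $F\le0$ and $D(0)=0$. Let $\zeta$ be the exit time of $Z=x+X^\ell$ from $B$. Applying (8) at $\zeta\wedge t$ gives
$$D^\pm(t,x)\le\mathbb E\big[\mathcal E_\zeta\,D^\pm(t-\zeta,Z_\zeta);\ \zeta\le t\big].\tag{19}$$

*Case I.* Here $t=O(N)$, while $\rho/(\ell N)=\sqrt{\rho/N}\to\infty$. By (7) with $\vartheta=1$,
$$D^\pm(t,x)\le e^{Lt}\,\mathbb P(\zeta\le t)=o(e^{-N}).$$
Since $Y_t(V)\ge V\ge ce^{-N}$, (17) and (18) give $u(t,x)=e^{O(\beta)+o(1)}Y_t(V)$. Letting $\beta\downarrow0$ proves (ii)–(iv) in this case.

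*Case II.* Taking $\vartheta$ small in (7) gives, eventually,
$$\mathbb P(\zeta\le t)\le e^{-c_\beta N}\qquad\text{with }c_\beta>0.\tag{20}$$
This need not beat $e^{Lt}$, so we estimate the integrand in (19) more carefully.

Fix $\eta\in(0,1)$. Since $we^{at}=e^{o(N)}$, Lemma 9 gives, eventually,
$$\omega^\pm(t-r)\le e^{\eta N-ar}\qquad(0\le r\le t).\tag{21}$$
The same bound holds for $\underline u\le\omega^-$.

Under the hypothesis of (iii), it also holds for $u$ on $B(x,2\beta\rho)$, provided $\beta$ is small (independently of $\eta$). Indeed, $\rho=O(t)$, so for small $\beta$ this ball misses $U+(1+\frac\delta2)t\mathcal W_b$. On the ball, Lemma 7 and $b\ge a$ give, for arbitrarily small $\eta'$,
$$u(t-r,\cdot)\le\big(C_{\eta'}\,\varepsilon e^{(a+2\eta')t}+C_\delta e^{\eta't}\big)e^{-ar}.$$
Since $\varepsilon e^{at}=e^{o(N)}$, this implies the bound in (21).

Because $\ell=o(\rho)$, the path $Z$ stays in $B(x,2\beta\rho)$ up to and including time $\zeta$. For $r\ge2\eta N/a$, the right side of (21) is at most $e^{-\eta N}\to0$. By continuity of $f'$ at $0$, for such $r\le\zeta\wedge t$ we have $g(t-r,Z_r)\le a+\eta$. For smaller $r$ we use $g\le L$. So on $\{\zeta\le t\}$,
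$$\mathcal E_\zeta\,D^\pm(t-\zeta,Z_\zeta)\le e^{2L\eta N/a+(a+\eta)\zeta}\,e^{\eta N-a\zeta}\le e^{C\eta N}.$$
This holds for $D^-$ always, and for $D^+$ under the hypothesis of (iii).

Choose $\eta$ with $C\eta<c_\beta$. Then (19) and (20) give $D^\pm(t,x)\le o(1)$ in these respective situations. Insert this and (17) into (18), and let $\beta\downarrow0$. This proves (ii) and (iii), and completes the proof of Theorem 4. ∎

## 6. Proofs of Theorems 1–3

In this section constants may also depend on the fixed datum $u_0$.

Let $u_0$ be localized, and choose $\eta$ with $\alpha(a+\eta)<a$. By Proposition 6 and (10),
$$e^{-ar}u_s(r,y)\le Ce^{-ar}\min\{1,\ e^{(a+\eta)r}(1+|y|)^{-d-2s_*}\}.$$
The right side is independent of $s$ and integrable in $(r,y)$. Since also $\|u_s(r)\|_1\ge\|u_0\|_1$, we get $\|u_0\|_1/a\le\Lambda_s\le C$. By (9) and dominated convergence, $\Lambda_s\to\Lambda_1$.

By (4), as $|x|\to\infty$ the ratio $J_{\rho(x)/2}(x-y)/(\kappa_s|x|^{-q})$ stays bounded uniformly in $y$, and it tends to $1$ for each $y$. Both statements are uniform in $s$. The same majorant therefore gives
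$$V(x)=(1+o(1))\,\kappa_s\Lambda_s|x|^{-q}\qquad(|x|\to\infty),\quad\text{uniformly in }s\in[s_*,1).\tag{22}$$

**Proof of Theorem 2(a).** It suffices to check both inclusions along arbitrary sequences $(s,t,x)$ with $t\to\infty$. By (2), for each fixed $h>0$,
$$Y_t\big(h\,Y_{-t}(\theta)\big)\to Y_{a^{-1}\log h}(\theta).$$
This limit is larger than $\theta$ if $h>1$, and smaller if $h<1$.

Let $x$ belong to the set on the left. If $x\in(1-\delta)t\mathcal W_a$, then $u\to1$ by Theorem 4(i) with $\delta/2$. Otherwise $|x|\to\infty$ and $|x|\le(1-\delta)\mathcal R$. Then (22) gives $V(x)\ge(1+\delta)Y_{-t}(\theta)$ eventually. By Theorem 4(ii), $\liminf u>\theta$.

Let $x$ lie outside the set on the right. Then (22) gives $V(x)\le(1+\delta/2)^{-1}Y_{-t}(\theta)$ eventually. By Theorem 4(iii) with $\delta/2$, $\limsup u<\theta$. ∎

**Proof of Theorem 1.** Take $s_*=s$ and any sequence $(t,x)$ with $t\to\infty$.

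If $x$ stays bounded, the numerator tends to $1$ by Theorem 4(i), and the denominator also tends to $1$.

If $|x|\to\infty$, apply Theorem 4(iv) and (22). By (2), a factor $1+o(1)$ in $V$ amounts to a time shift $o(1)$. This changes $Y_t(V)$ by a factor $1+o(1)$.

The statement about $R_\theta$ follows from Theorem 2(a), because $\mathcal R_{s,\theta}(t)/t\to\infty$ for fixed $s$. ∎

**Proof of Theorem 2(b).** Let $v_s=\kappa_*\Lambda_1\varepsilon(a/\tau)^{d+2}$, so that $T_s=G(v_s)\sim\tau/a$.

Suppose first that $\sigma$ is finite. Then $G(Y_{-t}(\theta))=G(v_s)+\sigma+G(\theta)+o(1)$. By (2) and monotonicity of $G$,
$$Y_{-t}(\theta)\sim v_s\,e^{-a(\sigma+G(\theta))},\qquad\text{so}\qquad\mathcal R^q\sim(\tau/a)^{d+2}e^{a(\sigma+G(\theta))}.$$
Since $\varepsilon\log\tau\to0$, we also have $t^q\sim(\tau/a)^{d+2}$. This gives the limit of $\mathcal R/t$.

The cases $\sigma=\pm\infty$ follow by monotonicity. Indeed,
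$$\partial_t\log\frac{\mathcal R}t=\frac{f(Y_{-t}(\theta))}{q\,Y_{-t}(\theta)}-\frac1t$$
is positive beyond a time independent of $s$.

The limit for $y\in\operatorname{int}\mathcal W_a$ follows from Theorem 4(i). Let $y\notin\mathcal W_b$, and put $\theta_*=Y_{\sigma-\frac{d+2}a\log|y|}(1/2)$. The limit of $\mathcal R_{s,\theta}(t)/t$ is larger than $|y|$ for $\theta<\theta_*$, and smaller for $\theta>\theta_*$. Applying (a) to all such $\theta$, with $\delta$ small, gives $u_s(t,x)\to\theta_*$. ∎

**Proof of Theorem 2(c).** Here $b=a$. The difference $D=u_s-u_1$ solves
$$\partial_tD=-AD+gD+(A-A^s)u_s,\qquad g\le a,\qquad D(0)=0.$$
By (4) and $\|A-A^s\|\le2\varepsilon$, the kernel of $A-A^s$ is bounded in modulus by $Ck$.

For $r\le2\tau/a$ we have $\varepsilon\le e^{-ar/2}$. Also $w\le Ck$, since $u_0$ is localized. So (13) with $\ell=0$ gives $k*u_s(r)\le Ce^{(a-\gamma)r}k$ for some fixed $\gamma>0$. By the Feynman–Kac formula,
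$$|D(t,x)|\le Ce^{at}\sup_{r\le t}\,(e^{-rA}k)(x)\qquad(t\le2\tau/a).$$
If $t\le\tau/(2a)$, the right side is at most $C\varepsilon^{1/2}$.

Let $\tau/(2a)\le t\le T_s$. On $\frac12t\mathcal W_a$ both solutions tend to $1$ uniformly. For $u_s$ this is Theorem 4(i), and for $u_1$ it follows from the uniformity of that statement in $s$ and (9).

Outside $\frac12t\mathcal W_a$, Chernoff's bound for the nearest-neighbour walk gives
$$\sup_{r\le t}e^{-rA}k\le C\varepsilon(t^{-q}+e^{-ct})\le C\varepsilon\tau^{-d-2}.$$
By (D), $\varepsilon\tau^{-d-2}\asymp e^{-aT_s}$, so there $|D(t,x)|\le Ce^{a(t-T_s)}$. Hence $\|D(t)\|_\infty\to0$ whenever $t-T_s\to-\infty$.

Conversely, suppose that $t-T_s\to\sigma>-\infty$ along a subsequence. Take $x/t\to y\notin\mathcal W_a$. By Chernoff's bound, $u_1(t,x)\le e^{at}e^{-tA}u_0(x)\to0$. By (b), $u_s(t,x)$ has a positive limit, and this limit is $1$ if $\sigma=+\infty$. ∎

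**Proof of Theorem 3.** For $x\cdot\mathbf e\ge0$ we have $\rho(x)=x\cdot\mathbf e+O(1)$. By (8),
$$|u(r)-Y_r(m)|\le e^{Lr}e^{-rA^s}|u_0-m|,\qquad u(r)\le e^{Lr}e^{-rA^s}u_0 .$$
Fix $r$. By tightness, uniformly in $s$, $u(r,y)$ tends to $Y_r(m)$ as $y\cdot\mathbf e\to-\infty$, and to $0$ as $y\cdot\mathbf e\to+\infty$.

Let $x\cdot\mathbf e\to\infty$, and substitute $y=x-\rho z$ in $I_0(r)$. Using (4), and Riemann sums in the lattice case,
$$\frac{I_0(r)}{\kappa_s\rho^{-2s}}=Y_r(m)\int_{\{z\in\mathbb R^d:\,z\cdot\mathbf e>1\}}\frac{dz}{|z|^q}+o(1)=Y_r(m)\,\frac{\pi^{(d-1)/2}\,\Gamma(s+\frac12)}{2s\,\Gamma(\frac d2+s)}+o(1).$$
The left side is bounded uniformly in $r$, because $u\le1$. By dominated convergence,
$$V(x)=(1+o(1))\,\kappa_s'\Lambda'\,(x\cdot\mathbf e)^{-2s},\qquad\text{uniformly in }s.\tag{23}$$

The set $U$ lies between two parallel half-spaces of $\mathbb X$. So for large $t$:

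* $x\cdot\mathbf e\le(1-\delta)c_a(\mathbf e)t$ implies $x\in U+(1-\frac\delta2)t\mathcal W_a$;
* $x\cdot\mathbf e\ge(1+\delta)c_b(\mathbf e)t$ implies $x\notin U+(1+\frac\delta2)t\mathcal W_b$.

In the first region, Theorem 4(i) gives $u\to1$. At the remaining points with $x\cdot\mathbf e\le(1-\delta)\mathcal R'$, (23) gives $V\ge(1-\delta)^{-s_*}Y_{-t}(\theta)$ eventually. Theorem 4(ii) then gives $\liminf u>\theta$.

If $x\cdot\mathbf e\ge(1+\delta)\max\{c_b(\mathbf e)t,\mathcal R'\}$, then $V\le(1+\delta)^{-s_*}Y_{-t}(\theta)$ eventually. Theorem 4(iii) gives $\limsup u<\theta$.

Finally, $\kappa_s'/\varepsilon\to\nu$ as $s\uparrow1$. The limit of $\mathcal R'/t$ follows as in Theorem 2(b), with $2s$ and $2$ in place of $q$ and $d+2$. ∎
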